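\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Moduli}{\mathcal{M}}
\newcommand{\bfp}{{\boldsymbol p}}
\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\e}{\epsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GR}{\operatorname{\mathcal{G\!R}}}
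\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\shafdim}{\operatorname{ShafDim}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Shafarevich finiteness below weight $2d+1$]
{Shafarevich finiteness below weight $2d+1$ for dynamical systems with portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman proved a Shafarevich finiteness theorem for degree~$d$ maps of~$\PP^1$ with marked points of total weight at least $2d+1$, and he asked which portraits of smaller weight give finiteness. For every~$d$, every weighted portrait with at least three vertices, and each of his three notions of good reduction, we prove that finiteness fails if and only if there is a non-constant family of maps over~$\GG_m$ whose marked points do not move. This condition is decidable. For unweighted portraits we determine exactly which lists of fiber sizes force finiteness; the first non-vacuous ones have weight $\lceil 4d/3\rceil+1$. For connected unweighted portraits of weight at most $2d-8$, the fiber sizes decide the question completely. We also find the sharp threshold $\floor{3d/2}$ for marked points that have distinct images and remain unramified on reduction, and the largest Shafarevich dimension for $n>d$ marked points.
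\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a number field, $S$ is a finite set of places containing the archimedean ones, $R_S$ is the ring of $S$-integers, and $d\ge2$. By a theorem of Faltings~\cite{Fa}, the abelian varieties over~$K$ of a given dimension with good reduction outside~$S$ fall into finitely many isomorphism classes. Monic polynomials show that nothing of the kind holds for self-maps of~$\PP^1$. Silverman~\cite{Si} recovered finiteness by marking points.

\begin{definition}
A \emph{good triple} $(f,Y,X)$ consists of a degree~$d$ morphism $f:\PP^1_K\to\PP^1_K$ and finite sets $Y\subseteq X\subset\PP^1(\Kbar)$ such that:
\begin{itemize}
\item $X=Y\cup f(Y)$, and $X$ is Galois invariant;
\item the points of $X$ stay distinct modulo every prime not above~$S$;
\item $f$ extends to an endomorphism of $\PP^1_{R_S}$.\footnote{Thus $f$ and $X$ have good reduction in the same coordinate. This is the convention of the abstract of~\cite{Si} and of the computations in~\cite[\S7]{Si}.}
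\end{itemize}
Its \emph{weight} is $\sum_{P\in Y}e_f(P)$, where $e_f$ denotes the ramification index. The group $\PGL_2(R_S)$ acts on good triples by conjugation.
\end{definition}

\begin{theorem}[{Silverman \cite[Theorem~2]{Si}}]\label{thm:silverman}
For each $n\ge 2d+1$, the good triples of weight~$n$ form finitely many $\PGL_2(R_S)$-orbits. For suitable $K$ and $S$, those of weight $2d$ form infinitely many.
\end{theorem}

The finiteness assertion is proved without using the good reduction of~$f$. Our aim is to find out exactly what that hypothesis adds. The answer depends on the graph of $f:Y\to X$.

\begin{definition}
A \emph{portrait} $\Pcal=(W,V,\Phi,\e)$ consists of finite sets $W\subseteq V$, a map $\Phi:W\to V$ with $V=W\cup\Phi(W)$, and weights $\e:W\to\{1,2,\ldots\}$. It is \emph{unweighted} if $\e=1$, and \emph{preperiodic} if $W=V$. Its \emph{fibers} are the non-empty sets $\Phi^{-1}(v)$, and its \emph{sinks} are the vertices outside~$W$. We always assume that $\#V\ge3$, and we write
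\[
 n=\sum_{w\in W}\e(w),\qquad k=2d-n,\qquad s=n-d.
\]
We call $n$ the weight of~$\Pcal$. A \emph{placement} is an injection $V\to\PP^1(\Qbar)$, which we treat as an inclusion. A degree~$d$ map~$f$ is a \emph{$\bullet$-model} for the placement if $f(w)=\Phi(w)$ and $e_f(w)\ge\e(w)$ for all $w\in W$. It is a \emph{$\circ$-model} if moreover $e_f(w)=\e(w)$ for all $w\in W$.
\end{definition}

For $x\in\{\bullet,\circ\}$, let $\GR_d^1[\Pcal]^x(K,S)$ be the set of good triples $(f,W,V)$ in which $f$ is an $x$-model for some placement. Let $\GR_d^1[\Pcal]^\star(K,S)$ consist of those for which $e_f(w)=\e(w)$ continues to hold modulo every prime not above~$S$. Following~\cite{Si}, we call $\Pcal$ an \emph{$(x,d)$-Shafarevich portrait} if $\GR_d^1[\Pcal]^x(K,S)/\PGL_2(R_S)$ is finite for all $K$ and~$S$.

Silverman \cite[Question~3]{Si} asked for a classification of these portraits. Our first result says that there is only one obstruction to finiteness, and that it is geometric.

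\begin{definition}
A \emph{$\bullet$-family} for $\Pcal$ is a placement together with a non-constant $\Qbar$-morphism $t\mapsto f_t$ from $\GG_m$ to the space $\End_d^1$ of degree~$d$ maps, such that every $f_t$ is a $\bullet$-model for that placement. It is a \emph{$\circ$-family} if some $f_t$ is a $\circ$-model, and a \emph{$\star$-family} if every $f_t$ is a $\circ$-model. Its \emph{degree} is the degree of the induced map $\PP^1\to\PP^{2d+1}$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\Pcal$ be a portrait and let $x\in\{\bullet,\circ,\star\}$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Pcal$ is not an $(x,d)$-Shafarevich portrait.
\item[(b)] $\Pcal$ has an $x$-family.
\item[(c)] $\Pcal$ has an $x$-family of degree at most $2(12d)^{2d}$.
\end{itemize}
In particular, there is an algorithm which, given $(\Pcal,x,d)$, decides whether $\Pcal$ is an $(x,d)$-Shafarevich portrait.
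\end{theorem}
\begin{proof}
See Section~\ref{sec:criterion}.
\end{proof}

For unweighted portraits we turn this criterion into inequalities.

\begin{definition}
The \emph{type} of an unweighted portrait is the partition $m_1\ge\cdots\ge m_h$ of~$n$ given by the sizes of its fibers. A type is \emph{flexible} in degree~$d$ if $m_1\le d$ and at least one of the following holds:
\begin{itemize}
\item[(F1)] $h\le2$;
\item[(F2)] $m_1\ge s$ and $m_2\le k$;
\item[(F3)] $m_1\le k$, \ $m_h<k$, \ and \ $\sum_i\min\{m_i,\floor{k/2}\}\ge\floor{n/2}$.
\end{itemize}
Otherwise the type is \emph{rigid}.
\end{definition}

Let $N_\ell(b)=\frac1\ell\sum_{i\mid\ell}\mu(\ell/i)b^i$ be the number of aperiodic necklaces of length~$\ell$ on $b$ symbols.

\begin{theorem}\label{thm:type}
Fix $d$ and a type with $n\ge2$.
\begin{itemize}
\item[(a)] If the type is rigid, then every portrait of that type is $(\bullet,d)$-Shafarevich.
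\item[(b)] If the type is flexible, then some portrait of that type is not $(\bullet,d)$-Shafarevich.
\item[(c)] Suppose that the type is flexible and $k\ge8$. If a portrait of that type has at most $N_\ell(\floor{k/2}-2)$ cycles of length~$\ell$ for each $\ell\ge1$, then it is not $(\bullet,d)$-Shafarevich.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:rigid} for (a), and Section~\ref{sec:flexible} for (b) and~(c).
\end{proof}

Every type with $n\ge2d+1$ is rigid. For $n=2d$ the only flexible type is $(d,d)$, which is the type of Silverman's example. When $d=2$, this explains why $\Pcal_{4,11}$, $\Pcal_{4,18}$ and $\Pcal_{4,20}$ are the only unweighted portraits of weight~$4$ for which finiteness fails in~\cite[\S7]{Si}. Far below $2d$ we have the following consequences, proved at the end of Section~\ref{sec:flexible}.

\begin{corollary}\label{cor}
Consider unweighted portraits.
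\begin{itemize}
\item[(a)] If $h\ge3$ and $n+m_2\ge2d+1$, then $\Pcal$ is $(\bullet,d)$-Shafarevich.
\item[(b)] A connected portrait with $n\le2d-8$ is $(\bullet,d)$-Shafarevich if and only if its type is rigid.
\item[(c)] The least weight of a rigid type with $m_1\le d$ is $\lceil4d/3\rceil+1$.
\end{itemize}
\end{corollary}

The condition $\star$ gives more finiteness.

\begin{theorem}\label{thm:star}
\leavevmode
\begin{itemize}
\item[(a)] A weighted portrait of weight $2d$ fails to be $(\star,d)$-Shafarevich if and only if it has exactly two fibers, each of weight~$d$.
\item[(b)] An unweighted portrait with $n\ge\floor{3d/2}$ and $m_1<n-d$ is $(\star,d)$-Shafarevich. For $d\ge4$ this includes every unweighted portrait with $\Phi$ injective and $n\ge\floor{3d/2}$.
\item[(c)] For each $d\ge4$, some unweighted portrait with $\Phi$ injective and $n=\floor{3d/2}-1$ is not $(\star,d)$-Shafarevich.
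\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:star}.
\end{proof}

Finally, we measure how badly finiteness can fail. The \emph{Shafarevich dimension} $\shafdim_d^1[\Pcal]^\bullet$ is the largest dimension, over all $K$ and~$S$, of the Zariski closure of the image of $\GR_d^1[\Pcal]^\bullet(K,S)$ in the moduli space $\Moduli_d^1$ of degree~$d$ maps.

\begin{theorem}\label{thm:dim}
If $\Pcal$ is unweighted and $n>d$, then
\[
 \shafdim_d^1[\Pcal]^\bullet\le\left\lfloor\frac{d}{n-d}\right\rfloor .
\]
For every $n$ with $d<n\le2d$, some preperiodic portrait gives equality.
\end{theorem}
\begin{proof}
See Section~\ref{sec:dim}.
\end{proof}

\section{Earlier results}

The work closest to ours is~\cite{Si}. Besides Theorem~\ref{thm:silverman}, it computes, case by case, the Shafarevich dimensions of the preperiodic portraits of weight at most~$4$ for $d=2$. The condition~$\star$ is due to Petsche and Stout~\cite{PS}, who studied quadratic maps with two marked fixed points or a marked $2$-cycle. Doyle and Silverman~\cite{DS} constructed moduli spaces for maps with portraits and related good reduction to integral points on them. We know of no earlier classification for any $d\ge3$.

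Szpiro and Tucker~\cite{ST} and Szpiro and West~\cite{SW} obtained finiteness from conditions on the critical points and critical values. Juul, Krieger, Looper and Mavraki~\cite{JKLM} extended Theorem~\ref{thm:silverman} to~$\PP^N$, for sets~$Y$ lying on no hypersurface of degree at most~$2d$. For $N=1$ their threshold is again $2d+1$.

On the Diophantine side, Evertse and Gy\H ory~\cite{EG} determined which hyperplane complements have only finite sets of integral points, and Levin~\cite{Le} found all possible dimensions of such sets. The partitions in Section~\ref{sec:rigid} are analogous to theirs, and the upper bound in Theorem~\ref{thm:dim} is a direct application of~\cite{Le}. Our spaces differ from theirs in that a resultant hypersurface is also removed. The passage from unit equations to cosets of tori in Section~\ref{sec:criterion} is Laurent's argument~\cite{La}. Describing periodic points by power series indexed by words, as in Section~\ref{sec:flexible}, is a familiar device for polynomials; see for example~\cite{Mo}.

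We use the following three results.
\begin{itemize}
\item[(R1)] (\cite[Lemma~7]{Si}; compare \cite{BM}.) For $m\ge3$, the Galois invariant $m$-element subsets of $\PP^1(\Kbar)$ whose points stay distinct modulo all primes not above~$S$ form finitely many $\PGL_2(R_S)$-orbits.
\item[(R2)] (\cite{Ev,vdPS}.) Let $\Gamma\subset K^*$ be a finitely generated group. Up to scaling, $u_1+\cdots+u_m=0$ has finitely many solutions in $\Gamma^m$ with no vanishing proper subsum.
\item[(R3)] (\cite[Corollary~3A]{Le}.) A set of $S$-integral points on the complement of $n>d$ hyperplanes in general position in~$\PP^d$ has Zariski closure of dimension at most $\floor{d/(n-d)}$.
\end{itemize}

\section{The Vector Bundle Attached to a Placement}\label{sec:bundle}

Fix a placement, and take $K$ and $S$ so large that $V\subset\PP^1(K)$ and $R_S$ is a PID. For $v\in V$ choose $\gamma_v\in\SL_2(R_S)$ sending $[0,1]$ to~$v$. Given a pair $\bfv=(F,G)$ of binary forms of degree~$d$ and $w\in W$, write
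\[
 (\gamma_{\Phi(w)}^{-1}\circ\bfv\circ\gamma_w)(z,1)=\bigl(F_w(z),G_w(z)\bigr).
\]
Let $L$ be the space of pairs such that $z^{\e(w)}$ divides $F_w$ for every $w\in W$. Define linear forms $\lambda_w$ and $\mu_w$ on~$L$ by
\[
 F_w=\mu_w(\bfv)z^{\e(w)}+\cdots,\qquad G_w=\lambda_w(\bfv)+\cdots.
\]
The same local conditions define a subsheaf $\Ecal\subset\Ocal_{\PP^1}(d)^{\oplus2}$ of colength~$n$. It is a vector bundle of rank~$2$ and degree~$k$ with $H^0(\Ecal)=L$, and $(\mu_w,\lambda_w)$ are coordinates on its fiber at~$w$.

We distinguish a \emph{zero} of $\bfv$ as a section of~$\Ecal$ from a \emph{base point} of~$\bfv$, meaning a common root of $F$ and~$G$. Outside~$W$ they are the same thing. A point $w\in W$ is a base point exactly when $\lambda_w(\bfv)=0$.

\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{itemize}
\item[(a)] The $\bullet$-models are the maps $[\bfv]$, where $\bfv\in L$ has no zero and all $\lambda_w(\bfv)\ne0$. Such a map is a $\circ$-model if and only if all $\mu_w(\bfv)\ne0$.
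\item[(b)] Suppose that such a $\bfv$ has coprime coefficients in~$R_S$. Then $[\bfv]$ has good reduction outside~$S$ if and only if $\Res(\bfv)\in R_S^*$. In that case all $\lambda_w(\bfv)\in R_S^*$, and the condition~$\star$ holds if and only if all $\mu_w(\bfv)\in R_S^*$.
\end{itemize}
\end{lemma}
\begin{proof}
A pair defines a map of degree~$d$ exactly when it has no base point, that is, when its resultant is non-zero. The ramification index at~$w$ is then the order of vanishing of $F_w/G_w$. This proves~(a), and the same remarks over each residue field prove~(b).
\end{proof}

Since $\Qbar[t,t^{-1}]$ is a PID, a family of degree~$N\ge1$ can be written as
\begin{equation}\label{eq:family}
 f_t=[\bfv(t)],\qquad \bfv(t)=\bfv_0+t\bfv_1+\cdots+t^N\bfv_N,\qquad \bfv_i\in L,
\end{equation}
where $\bfv_0$ and $\bfv_N$ are non-zero and $\bfv(t)$ has no base point for $t\ne0$. The polynomials $\Res(\bfv(t))$ and $\lambda_w(\bfv(t))$ have no root in~$\GG_m$, so they are monomials. For a $\star$-family the $\mu_w(\bfv(t))$ are monomials too.

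\section{Finiteness Fails Exactly When There Is a Family}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:criterion}}]
Clearly (c) implies (b). Assume (b), and write the family as in~\eqref{eq:family}. Enlarge $K$ and $S$ so that $V$ has good reduction, the $\bfv_i$ have coefficients in~$R_S$, the monomials just mentioned have unit coefficients, and $R_S^*$ is infinite. By Lemma~\ref{lem:dictionary}, the triple $(f_t,W,V)$ lies in $\GR_d^1[\Pcal]^x(K,S)$ for all but finitely many $t\in R_S^*$. Since $\#V\ge3$, the stabilizer of~$V$ in $\PGL_2$ is finite. So these triples fill infinitely many orbits, which is~(a).

Now assume (a). By (R1), for some $K$ and $S$ there are infinitely many triples in $\GR_d^1[\Pcal]^x(K,S)$ with the same placement. Enlarge $K$ and $S$ as in Section~\ref{sec:bundle}, and represent each of the maps by a pair $\bfv\in L$ with coprime coefficients in~$R_S$. Let $\Lambda$ be the list of the forms~$\lambda_w$, together with the forms~$\mu_w$ if $x=\star$. Two distinct maps give sections of~$\Ecal$ with non-zero determinant, so $k\ge0$.

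\smallskip\noindent
\textbf{Case 1: Some non-zero $\tau\in L$ is killed by every form in~$\Lambda$.}
Let $\Ncal\subset\Ecal$ be the line subbundle containing~$\tau$. It has degree at least~$0$, so it is generated by global sections and $H^1(\Ncal)=0$. Two sections with non-zero determinant cannot both lie in~$\Ncal$, so $\deg(\Ecal/\Ncal)\ge0$.

Choose $P\notin W$ with $\tau(P)\ne0$. Take a section of $\Ecal/\Ncal$ that has no zero outside~$P$, and lift it to $\sigma\in L$. For $w\in W$, the affine line $\sigma(w)+\Ncal|_w$ in $\Ecal|_w$ misses the origin, so neither $\lambda_w$ nor $\mu_w$ vanishes identically on it. After adding a general section of~$\Ncal$ to~$\sigma$, we may therefore assume that $\lambda_w(\sigma)\mu_w(\sigma)\ne0$ for all~$w$.

The section $\sigma+t\tau$ can have a zero only at~$P$, and only for one value $t=t_0$; put $t_0=0$ if there is no such value. Then $\bfv(t)=\sigma+(t_0+t)\tau$ has no zero for $t\ne0$. The forms in~$\Lambda$ are non-zero constants along it, and no $\mu_w(\bfv(t))$ is identically zero. By Lemma~\ref{lem:dictionary}, it is an $x$-family of degree~$1$.

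\smallskip\noindent
\textbf{Case 2: The forms in $\Lambda$ span the dual of~$L$.}
Choose coordinates $y_1,\ldots,y_r$ on~$L$ from among them, and note that $r\le2d+2$. Write
\[
 \Theta=\Res\cdot\prod_{l\in\Lambda}l=\sum_\alpha c_\alpha y^\alpha,\qquad c_\alpha\in K^*.
\]
This is a homogeneous polynomial of degree at most $2d+2n\le6d$. At each of our infinitely many pairs~$\bfv$, the values of the $y_i$ and of~$\Theta$ are $S$-units. Split the relation $\sum c_\alpha y^\alpha-\Theta=0$ into minimal vanishing subsums. By (R2), after passing to an infinite subset we may assume that the splitting, and the ratios of the terms within each subsum, are independent of~$\bfv$.

Let $H\subset\GG_m^r$ be the group defined by the equations $y^{\alpha-\beta}=1$, for $\alpha$ and $\beta$ in the same subsum. Our pairs lie in one coset of~$H$. On that coset the subsums not involving~$\Theta$ vanish identically, and $\Theta$ is a non-zero multiple of a monomial. Hence $\Theta$ vanishes nowhere on the coset.

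The group $H$ contains the scalars, and no two of our pairs are proportional, so $\dim H\ge2$. Thus the vectors $\alpha-\beta$ span a space of dimension at most $r-2\le2d$. Each has length at most $12d$. By Cramer's rule and Hadamard's inequality, they are all orthogonal to some non-zero integer vector $(a_i)$ with $a_1=0$ and $|a_i|\le(12d)^{2d}$. If $(y_i)$ is one of our pairs, then $t\mapsto(t^{a_i}y_i)$ defines an $x$-family of degree at most $2(12d)^{2d}$. This proves~(c).

\smallskip
For fixed~$N$, being an $x$-family of degree~$N$ is an explicit Boolean combination of polynomial equations over~$\QQ$ in the points of the placement and the coefficients of the~$\bfv_i$. Elimination theory decides whether such a system has a solution over~$\Qbar$, so (c) is decidable.
\end{proof}

\section{Finiteness Holds for Rigid Types}\label{sec:rigid}

We first show that a family splits the portrait into two pieces, each realized by a map of small degree.

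\begin{lemma}\label{lem:split}
Let $\Pcal$ be unweighted with $n>d$, and let \eqref{eq:family} be a $\bullet$-family. Put
\[
 \bfu_1=\bfv_0,\qquad \bfu_2=\bfv(1)-\bfv_0,\qquad W_j=\{w\in W:\lambda_w(\bfu_j)\ne0\}.
\]
Let $D_j$ be a binary form with divisor~$W_j$.
\begin{itemize}
\item[(a)] The sets $W_1$ and $W_2$ are non-empty and partition~$W$.
\item[(b)] We have $\bfu_j=D_{3-j}\bfp_j$, where $\bfp_j$ is a pair of forms of degree $\delta_j=\#W_j-s\ge0$ with no base point in~$W_j$. The map $g_j=[\bfp_j]$ agrees with $\Phi$ on~$W_j$, and $\delta_1+\delta_2=k$.
\item[(c)] If $k\ge1$, then $\bfv_0$ or $\bfv_N$ has a zero as a section of~$\Ecal$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $\lambda_w$ is non-zero on exactly one~$\bfv_i$. A non-zero pair has at most $d<n$ base points, so some $\lambda_w$ is non-zero on $\bfv_0$ and another is non-zero on~$\bfv_N$. This gives~(a). The base points of $\bfu_j$ in~$W$ are the points of $W_{3-j}$, which gives~(b).

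For (c), the sections $\bfv(t)$ generate $\Ecal$ generically, so $\Ecal\cong\Ocal(a)\oplus\Ocal(b)$ with $a,b\ge0$ and $a+b=k$. The resultant of forms of degrees $a$ and~$b$ is a homogeneous polynomial~$\rho$ of degree~$k$ on~$L$, and it vanishes exactly at the sections having a zero. Hence
\[
 \rho(\bfv(t))=\rho(\bfv_0)+\cdots+\rho(\bfv_N)t^{kN}
\]
is a monomial, and one of the two displayed coefficients vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:type}(a)}]
Suppose that $\Pcal$ is not $(\bullet,d)$-Shafarevich. We show that its type is flexible. Since models exist, $m_1\le d$. We may assume that $h\ge3$. If $n\le d$, then (F2) holds, so assume that $n>d$. Theorem~\ref{thm:criterion} gives a family, to which we apply Lemma~\ref{lem:split}. If $k\ge1$, we may replace $t$ by $1/t$ and assume that $\bfu_1$ has a zero~$P$.

For $y=[a,b]\in\Phi(W)$ and $\bfp_j=(F_j,G_j)$, put $H_{j,y}=bF_j-aG_j$. This form of degree~$\delta_j$ vanishes on $W_j\cap\Phi^{-1}(y)$, and it is non-zero if $g_j$ is non-constant.

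Since $h\ge3$, the maps $g_1$ and $g_2$ are not both constant. If $g_j$ is constant, then $W_j$ lies in one fiber, which has at least $s$ elements. All other fibers lie in $W_{3-j}$ and have at most $\delta_{3-j}\le k$ elements. So (F2) holds.

Suppose that neither map is constant. Then $k\ge2$, and every fiber has at most $\delta_j$ points in~$W_j$. Thus $m_1\le k$. Putting $\delta=\min\{\delta_1,\delta_2\}\le\floor{k/2}$, we also get
\[
 \sum_i\min\{m_i,\delta\}\ge s+\delta.
\]
If $m_1\ge\floor{k/2}$, then replacing $\delta$ by $\floor{k/2}$ increases the first term on the left by as much as it increases the right side. Since $s+\floor{k/2}=\floor{n/2}$, this gives the last inequality of~(F3). If $m_1<\floor{k/2}$, that inequality is trivial.

It remains to find a fiber with fewer than $k$ elements. If $P\notin W$, then $P$ is a root of every $H_{1,y}$. If $P\in W$, then $\lambda_P(\bfu_1)=\mu_P(\bfu_1)=0$. So $P\in W_2$, and $D_2H_{1,\Phi(P)}$ vanishes twice at~$P$. In both cases some $H_{1,y}$ has a root outside~$W_1$, and then $\#\Phi^{-1}(y)\le(\delta_1-1)+\delta_2<k$. Hence (F3) holds.
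\end{proof}

\section{Finiteness Fails for Flexible Types}\label{sec:flexible}

In this section portraits are unweighted. We begin with a partial converse to Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:pencil}
Let $V$ be embedded in $\PP^1$ over an algebraically closed field of characteristic~$0$. Suppose that $W=W_1\sqcup W_2$, and that $g_1,g_2$ are self-maps of~$\PP^1$, possibly constant, such that
\[
 \deg g_j=\#W_j-s,\qquad g_j=\Phi\text{ on }W_j,\qquad g_1(P)\ne g_2(P)\text{ for }P\notin W.
\]
Then $\Pcal$ has a $\bullet$-family.
\end{lemma}
\begin{proof}
Write $g_j=[\bfp_j]$ without base points, let $D_j$ have divisor~$W_j$, and put $\bfv(t)=D_2\bfp_1+tD_1\bfp_2$. Both summands have degree~$d$. At a point outside~$W$ their values are linearly independent. At $w\in W$, one value is zero and the other represents~$\Phi(w)$. So $\bfv(t)$ is a family of degree~$1$ over the given field. The existence of such a family is a constructible condition over~$\QQ$, so the Nullstellensatz provides one over~$\Qbar$.
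\end{proof}

The difficulty in applying the lemma is to keep the points of~$V$ distinct. We do this by labeling the vertices. Call a labeling of~$V$ \emph{separating} if vertices in the same fiber have different labels, the label of a sink is used only once, and distinct periodic vertices have distinct sequences of labels along their forward orbits.

\begin{lemma}\label{lem:separate}
Fix a separating labeling, and let $v\mapsto\xi_v$ be a function on a forward invariant subset of~$V$. Suppose that whenever $\xi_u=\xi_v$, the vertices $u$ and $v$ have the same label and, if they are not sinks, $\xi_{\Phi(u)}=\xi_{\Phi(v)}$. Then the function is injective.
\end{lemma}
\begin{proof}
If $\xi_u=\xi_v$, then the orbits of $u$ and $v$ carry the same labels. They either reach the same sink at the same time or both become periodic. In both cases $\Phi^i(u)=\Phi^i(v)$ for some~$i$. Labels are distinct within fibers, so descending on~$i$ gives $u=v$.
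\end{proof}

We now prove Theorem~\ref{thm:type}(b,c). For (b) we take $\Pcal$ to be the portrait of the given type in which every vertex of $\Phi(W)$ is a sink. For (c), put $b=\floor{k/2}-2\ge2$. The hypothesis on cycles lets us give each periodic vertex an \emph{index} in $\{1,\ldots,b\}$, so that distinct periodic vertices have distinct sequences of indices along their orbits.

By Theorem~\ref{thm:criterion}, it suffices to construct a $\bullet$-family. If $m_1<k$, then $\min\{m_i,\floor{k/2}\}\ge m_i/2$ for all~$i$, so (F3) holds. Hence the following three cases cover all flexible types.

\subsection*{Case 1: $h\le2$ or $n\le d$}
If $h\le2$, choose a placement with $\Phi(W)\subset\{0,\infty\}$. Take coprime forms $F,G$ of degree~$d$ vanishing on $\Phi^{-1}(0)$ and $\Phi^{-1}(\infty)$ respectively, and put $f_t=[tF,G]$. If $n\le d$, place $V$ in the affine line, interpolate~$\Phi$ by a polynomial~$g$ of degree less than~$n$, and put $f_t=g+tz^{d-n}\prod_{w\in W}(z-w)$.

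\subsection*{Case 2: $n>d$, $m_1\ge\max\{s,k\}$ and $1\le m_2\le k$}
Let $\Phi^{-1}(y)$ be a largest fiber. Since $m_1\le d=s+k$, we can write $\Phi^{-1}(y)=Z\cup W_2$ with $\#Z=k$ and $\#W_2=s$. Delete the arrows leaving $\Phi^{-1}(y)\smallsetminus Z$, so that those vertices become sinks. All fibers now have at most $k$ elements. We can therefore extend the indices to a separating labeling~$q$ of the new graph, using $1,\ldots,k$ for non-sinks and larger integers for sinks.

Put $\xi_v=q(v)$ at the sinks. By Hensel's lemma, the equations
\[
 \prod_{i=1}^k(\xi_w-i)=\pi\,\xi_{\Phi(w)}\qquad(w\text{ not a sink})
\]
have a solution in $\QQ[\![\pi]\!]$ with $\xi_w\equiv q(w)\pmod\pi$. The $\xi_v$ are distinct by Lemma~\ref{lem:separate}. Let $g_1=\pi^{-1}\prod_i(z-i)$, and let $g_2$ be the constant~$\xi_y$. These maps agree only at the $k$ points of~$Z$, so Lemma~\ref{lem:pencil} applies with $W_1=W\smallsetminus W_2$.

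\subsection*{Case 3: $n>d$ and (F3) holds}
Here we use two non-constant maps that agree at just one point.

\smallskip\noindent\emph{Step 1: Coloring.}
Put $\delta_1=\lceil k/2\rceil$ and $\delta_2=\floor{k/2}$. We want a partition $W=W_1\sqcup W_2$ with $\#W_j=s+\delta_j$ and with at most $\delta_j$ points of $W_j$ in each fiber. The $i$th fiber may contribute to $W_2$ any number of points from $\max\{0,m_i-\delta_1\}$ to $\min\{m_i,\delta_2\}$. The lower limit is at most $m_i/2$, and by (F3) the upper limits add up to at least $\floor{n/2}=s+\delta_2$. So the partition exists. We say that the vertices in $W_j$ have \emph{color}~$j$.

Since $m_h<k$, a smallest fiber contains a vertex~$w_0$, of some color~$j$, such that this fiber has fewer than $\delta_{3-j}$ vertices of the other color.

\smallskip\noindent\emph{Step 2: The maps.}
Let $\Sigma_1,\Sigma_2$ be subsets of a field of characteristic~$0$ with $\#\Sigma_j=\delta_j$ and $\Sigma_1\cap\Sigma_2=\{0\}$. Define $P_j$ by $zP_j(z)=\prod_{q\in\Sigma_j}(z-q)$. There are polynomials $Q_j$ of degree at most~$\delta_j$ with
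\begin{equation}\label{eq:bezout}
 P_1Q_2-P_2Q_1=z^{k-1},\qquad Q_j(0)=P_j(0).
\end{equation}
Indeed, the first equation is solvable because $P_1$ and $P_2$ are coprime. It makes $(Q_1(0),Q_2(0))$ a multiple of $(P_1(0),P_2(0))$, so we get the second by adding a constant multiple of $(P_1,P_2)$. For non-zero $q\in\Sigma_j$ we have
\begin{equation}\label{eq:Qvalue}
 Q_j(q)=\pm q^{k-1}/P_{3-j}(q).
\end{equation}
Hence $G_j=zP_j/Q_j$ has degree~$\delta_j$. The points where $G_1=G_2$ are the roots of a binary form of degree~$k$, which is $z^k$ by~\eqref{eq:bezout}. So $G_1$ and $G_2$ agree only at~$0$.

This is enough for~(b). Take $\Sigma_j\subset\QQ$. Assign the value $0$ to $\Phi(w_0)$ and general values to the other sinks. Put $w_0$ at~$0$, and put the remaining vertices of color~$j$ at distinct $G_j$-preimages of the values assigned to their images. Step~1 leaves room to make all of these points distinct. Adding one general constant to $G_1$, $G_2$ and the assigned values moves the sinks away from~$W$, and Lemma~\ref{lem:pencil} applies. The remaining steps prove~(c).

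\smallskip\noindent\emph{Step 3: The points.}
Let $\theta$ be an indeterminate, put $\theta_j=\theta-j$ for $j=1,2$, and let $A_0\subset\QQ(\theta)$ be the ring of functions regular at $\theta=1$ and $\theta=2$. Let $\Sigma_j$ consist of $0$, $\theta_j$, and $\delta_j-2$ integers greater than~$1$, with $\Sigma_1\cap\Sigma_2=\{0\}$. Give the sinks distinct integers $q(v)>1$ outside $\Sigma_1\cup\Sigma_2$. We call all of these quantities \emph{letters}.

The difference of two distinct letters is a unit of~$A_0$, unless the letters are $0$ and~$\theta_j$. In particular $\Res(P_1,P_2)\in A_0^*$, and the elements $P_j(0)\in\theta_jA_0^*$ generate the unit ideal. So Step~2 can be carried out with $Q_j\in A_0[z]$.

Let $C\subset V$ consist of the sinks, the periodic vertices, and the forward orbit of~$w_0$, including~$w_0$. Choose a letter $q(w)\in\Sigma_j$ for each $w\in W_j$ so that:
\begin{itemize}
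\item $q(w_0)=0$, and no other vertex in its fiber has letter~$0$;
\item every other vertex of $C$ has a non-zero integer as its letter;
\item labeling by color and letter is separating.
\end{itemize}
To do this, give a periodic vertex other than $w_0$, of color~$j$ and index~$i$, the $i$th non-zero integer of~$\Sigma_j$. A fiber contains at most two vertices of~$C$, and $b\ge2$, so we can extend the choice to~$C$. Step~1 allows us to extend it to~$W$.

Put $A=A_0[\![\pi]\!]\subset\QQ(\theta)[\![\pi]\!]$, and put $\xi_v=q(v)$ at the sinks. Writing $y=\xi_{\Phi(w_0)}$, consider the equations
\[
 \xi_wP_j(\xi_w)=\pi\,(\xi_{\Phi(w)}-y)\,Q_j(\xi_w)\qquad(w\in W_j,\ j=1,2).
\]
By Hensel's lemma, they have a unique solution in $\QQ(\theta)[\![\pi]\!]$ with constant terms~$q(w)$. The equation for $w_0$ gives $\xi_{w_0}=0$. The equations for the other vertices of~$C$ form a subsystem whose Jacobian modulo~$\pi$ is invertible over~$A_0$, so $\xi_c\in A$ for $c\in C$.

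The maps $g_j=y+\pi^{-1}G_j$ are defined over $\operatorname{Frac}A$. They agree only at~$\xi_{w_0}$, and $g_j(\xi_w)=\xi_{\Phi(w)}$ for $w\in W_j$. By Lemma~\ref{lem:pencil}, it remains to prove that the $\xi_v$ are distinct.

\smallskip\noindent\emph{Step 4: The points are distinct.}
Let $\Tcal$ be the set of all iterated preimages of the points $\xi_c$, $c\in C$, under $g_1$ and $g_2$ in any order, including the $\xi_c$ themselves. The \emph{depth} of an element is the least number of preimages needed to reach it. The set $\Tcal$ contains every~$\xi_v$ and is stable under conjugation over $\operatorname{Frac}A$.

Let $B$ be the integral closure of $A$ in $\QQ(\theta)[\![\pi]\!]$. Then $\pi$ lies in the Jacobson radical of~$B$, and elements of $B$ have constant term in~$A_0$. For $\eta'\in B$, the $g_j$-preimages of~$\eta'$ are the roots of
\begin{equation}\label{eq:E}
 E(z)=zP_j(z)-\pi(\eta'-y)Q_j(z).
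\end{equation}
This polynomial has degree $\delta_j$ and leading coefficient in~$B^*$. By Hensel's lemma it has one root in $\QQ(\theta)[\![\pi]\!]$ with each constant term in~$\Sigma_j$. Hence $\Tcal\subset B$.

\begin{sublemma}\label{sub:difference}
Let $\eta\in\Tcal$ and $c\in C$, with $\eta\ne\xi_c$.
\begin{itemize}
\item[(i)] $\eta-\xi_c$ divides a power of $\pi\theta_1\theta_2$ in~$B$.
\item[(ii)] The first non-zero coefficient of the series $\eta-\xi_c$ is a unit of $A_0$ times $1$, $\theta_1$ or~$\theta_2$.
\end{itemize}
\end{sublemma}
\begin{proof}
We use induction on the depth of~$\eta$, and for a given depth, on the order of $\eta-\xi_c$ in~$\pi$. If the constant terms of $\eta$ and $\xi_c$ differ, then (ii) is clear. If in addition $\eta$ has depth~$0$, then $\eta-\xi_c\in A^*$ and we are done. In all other cases we can choose~$j$ so that $\eta'=g_j(\eta)$ lies in~$\Tcal$ and has either smaller depth or depth~$0$. Factor \eqref{eq:E} as $E=(z-\eta)E_1$ in~$B[z]$.

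If $q(c)\notin\Sigma_j$, then $\xi_cP_j(\xi_c)\in A^*$. So $E(\xi_c)$ and its divisor $\eta-\xi_c$ are units of~$B$, and we are done.

Suppose that $q(c)\in\Sigma_j$. Then $g_j(\xi_c)=\xi_{\Phi(c)}$, so
\begin{equation}\label{eq:step}
 (\xi_c-\eta)E_1(\xi_c)=\pi\,(\xi_{\Phi(c)}-\eta')\,Q_j(\xi_c).
\end{equation}
Put $\kappa=\theta_j$ if $c=w_0$, and $\kappa=1$ otherwise. Then $Q_j(\xi_c)$ and $(zP_j)'(\xi_c)$ lie in $\kappa A^*$, by \eqref{eq:bezout} and~\eqref{eq:Qvalue}.

If $\eta'=\xi_{\Phi(c)}$, then $\eta$ and $\xi_c$ are distinct roots of~$E$. Their constant terms differ, and $\eta-\xi_c$ divides $E'(\xi_c)$. This lies in $\kappa A^*$; note that $E=zP_j$ if $c=w_0$. So (i) and (ii) hold.

Suppose that $\eta'\ne\xi_{\Phi(c)}$. If $\eta$ and $\xi_c$ have the same constant term, then $E_1(\xi_c)$ has constant term $(zP_j)'(q(c))\in\kappa A_0^*$. By~\eqref{eq:step}, the series $\eta'-\xi_{\Phi(c)}$ then has order one less than $\eta-\xi_c$, and the same first coefficient up to a unit. So the induction hypothesis applies to $(\eta',\Phi(c))$ in every remaining case. It gives (ii), and with \eqref{eq:step} it gives~(i).
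\end{proof}

\begin{sublemma}\label{sub:collision}
If $u\in W_1$ and $v\in W_2$ satisfy $\xi_u=\xi_v$, then $\xi_u=0$.
\end{sublemma}
\begin{proof}
Suppose that $\xi=\xi_u=\xi_v$ is non-zero. Its constant term lies in $\Sigma_1\cap\Sigma_2=\{0\}$. So $\xi$ is not a root of $zP_j$, and $g_j(\xi)\ne y$ for $j=1,2$. Since $A$ is normal, the minimal polynomial~$\chi$ of~$\xi$ lies in $A[z]$; let $r$ be its degree. By conjugation, every root $\eta$ of~$\chi$ is a non-zero element of~$\Tcal$ with $g_1(\eta),g_2(\eta)\in\Tcal\smallsetminus\{y\}$. In particular, $\eta$ has constant term~$0$.

Fix $j$. Evaluating \eqref{eq:E} at $z=\theta_j$ shows that $\eta-\theta_j$ divides $\pi(g_j(\eta)-y)Q_j(\theta_j)$ in~$B$. By \eqref{eq:Qvalue} and Sublemma~\ref{sub:difference}(i), it follows that $\chi(\theta_j)$ divides a power of $\pi\theta_1\theta_2$ in~$B$, and hence in~$A$. Embed $A$ in the factorial ring $\QQ[\![\theta_j,\pi]\!]$, where $\theta_{3-j}$ is a unit. Since $\chi(\theta_j)\equiv\theta_j^r\pmod\pi$, we conclude that
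\begin{equation}\label{eq:chi}
 \chi(\theta_j)=\theta_j^r\,U,\qquad U\in1+\pi\QQ[\![\theta_j,\pi]\!].
\end{equation}

Let $\nu\ge1$ be the least order of a root of~$\chi$, and let $a_\eta$ be the coefficient of $\pi^\nu$ in the root~$\eta$. By Sublemma~\ref{sub:difference}(ii) with $c=w_0$, each $a_\eta$ lies in~$A_0$, and a non-zero $a_\eta$ cannot vanish at both $\theta=1$ and $\theta=2$. The coefficient of $z^{r-i}$ in $\chi$ lies in $\pi^{\nu i}A$. We may therefore substitute $\theta_j=\pi^\nu T$ in~\eqref{eq:chi}, divide by~$\pi^{\nu r}$, and set $\pi=0$. The result is
\[
 \prod_\eta\bigl(T-a_\eta|_{\theta=j}\bigr)=T^r.
\]
This holds for $j=1$ and $j=2$, so every $a_\eta$ is zero, contrary to the choice of~$\nu$.
\end{proof}

By Sublemma~\ref{sub:collision}, two vertices with the same non-zero value of $\xi$ have the same label. So Lemma~\ref{lem:separate} applies to any forward invariant set on which $\xi$ vanishes only at~$w_0$. Suppose that $\xi_u=0$ for some $u\ne w_0$. Then $u\notin C$, and we take such a $u$ whose orbit reaches $C$ in the fewest steps. The function $\xi$ is injective on the union of $C$ and the orbit of~$\Phi(u)$. But $\xi_{\Phi(u)}=y=\xi_{\Phi(w_0)}$, so $u$ is a second vertex with letter~$0$ in the fiber of~$w_0$. This was excluded in Step~3. Hence $\xi$ is injective on~$V$, which completes the proof of Theorem~\ref{thm:type}.\qed

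\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
In (a) we have $h\ge3$ and $m_1\ge m_2>k$, so the type is rigid. For (b), a connected portrait has at most one cycle, and $N_\ell(b)\ge1$ when $b\ge2$.

For (c), the inequality $n\ge\lceil4d/3\rceil+1$ is equivalent to $n\ge2k+3$. If it holds and $n\le2d$, then $k+1\le d$ and the type $(k+1,k+1,1,\ldots,1)$ is rigid. Conversely, let $n\le2k+2$ and $h\ge3$. Then $m_2\le k$. Either $m_1\ge s$ and (F2) holds, or $m_1\le s-1\le k/2$ and (F3) holds.
\end{proof}

\section{Finiteness When Reduction Preserves Ramification}\label{sec:star}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:star}}]
By Theorem~\ref{thm:criterion}, each assertion is a statement about $\star$-families. For such a family, each of the forms $\lambda_w$ and $\mu_w$ is non-zero on exactly one coefficient~$\bfv_i$ in~\eqref{eq:family}.

(a) If there are two fibers of weight~$d$, place their images at $0$ and~$\infty$. Then $[tF,G]$ is a $\star$-family, where the divisors of $F$ and $G$ are the two weighted fibers.

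Conversely, suppose that $k=0$ and a $\star$-family exists. The bundle $\Ecal$ has degree~$0$ and a section without zeros, so it is trivial. Thus $\bfv_0$ and $\bfv_N$ have no zeros. It follows that, for each~$w$, one of $\lambda_w,\mu_w$ is non-zero only on~$\bfv_0$ and the other only on~$\bfv_N$. Now
\[
 F_w'G_w-F_wG_w'=\e(w)\lambda_w\mu_wz^{\e(w)-1}+\cdots,
\]
so the Wronskians of $\bfv_0$ and $\bfv_N$ vanish to order at least $\e(w)$ at each~$w$. They have degree $2d-2<n$, so they are zero. Hence $[\bfv_0]$ and $[\bfv_N]$ are constant maps. No $w$ is a base point of both pairs, so $\Phi$ takes at most two values. Each fiber has weight at most~$d$, and the claim follows.

(b) Suppose that there is a $\star$-family, and use the notation of Lemma~\ref{lem:split}. Since $\#W_j\ge s>m_1$, neither $g_j$ is constant. Let $W'$ be the set of $w$ for which $\lambda_w$ and $\mu_w$ are non-zero on the same~$\bfu_j$.

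The form $\det(\bfu_1,\bfu_2)$ is non-zero. Otherwise $\bfu_1$ would be a scalar multiple of the base point free pair $\bfv(1)$, contradicting Lemma~\ref{lem:split}(a). This form has degree $2d$, vanishes on~$W$, and vanishes twice on~$W'$. So $\#W'\le k$. If $w\in W_j\smallsetminus W'$, then $\mu_w(\bfu_j)=0\ne\lambda_w(\bfu_j)$, so $w$ is a critical point of~$g_j$. The Riemann--Hurwitz formula gives
\[
 n\le k+(2\delta_1-2)+(2\delta_2-2)=3k-4.
\]
This says that $n\le3d/2-1$, contrary to hypothesis.

(c) Let $e\in\{0,1\}$ have the parity of~$d$, and put $k=(d+2+e)/2$, $\delta_1=\lceil k/2\rceil$ and $\delta_2=\floor{k/2}$. Take maps $g_j$ of degree~$\delta_j$ with simple critical points and distinct critical values. Move the graph of~$g_2$ by a general element of $\PGL_2\times\PGL_2$. By generic transversality, the two maps then agree at $k$ distinct points, and these together with the $2k-4$ critical points are distinct and have distinct images. (No two intersection points lie on one horizontal line, because the group is transitive on the threefold of such pairs of points, and each graph carries at most a curve of them.) After composing both maps with one general element of $\PGL_2$, none of the images is among the $3k-4$ points.

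Let $W_j$ consist of $2\delta_j-2-e$ critical points of~$g_j$ and $\delta_{3-j}$ of the points of agreement, chosen so that $W_1\cap W_2=\emptyset$. Define $\Phi=g_j$ on~$W_j$. Then $\Phi$ is injective, $n=3k-4-2e=\floor{3d/2}-1$, and $\#W_j-s=\delta_j$. Lemma~\ref{lem:pencil} gives the family $D_2\bfp_1+tD_1\bfp_2$. For $w\in W_j$, the form $\mu_w$ vanishes on $D_{3-j}\bfp_j$ exactly when $w$ is critical for~$g_j$. It vanishes on $D_j\bfp_{3-j}$ exactly when $g_1(w)=g_2(w)$. Precisely one of these occurs, so this is a $\star$-family.
\end{proof}

\section{How Large Can the Shafarevich Dimension Be?}\label{sec:dim}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:dim}}]
By (R1), it suffices to prove the upper bound for the maps with a given placement. After changing coordinates and enlarging $K$ and~$S$, we may assume that $\infty\notin V$. For $\bfv=(F,G)\in L$, the number $\lambda_w(\bfv)$ is then a fixed non-zero multiple of~$G(w)$. The projection $\bfv\mapsto G$ is injective on~$L$, since $G=0$ forces $F$ to have $n>d$ roots. So $\PP(L)$ embeds in the space $\PP^d$ of forms of degree~$d$. The $n$ hyperplanes $G(w)=0$ are in general position there. By Lemma~\ref{lem:dictionary}(b), the maps with good reduction give a set of $S$-integral points on their complement, and (R3) gives the bound.

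For equality, put $r=\floor{d/s}$. Choose disjoint sets $Z_0,\ldots,Z_r\subset\PP^1(\QQ)$ with
\[
 0\in Z_0,\qquad \infty\in Z_1,\qquad \#Z_0=s,\qquad \#Z_i\ge s,\qquad \sum_{i\ge1}\#Z_i=d.
\]
Let $D_i$ be a form with divisor~$Z_i$, and let $C_i$ be a form of degree $\#Z_i-s$ with no root in~$Z_i$, all defined over~$\QQ$. For $t\in\GG_m^r$ put
\[
 f_t=D_0\sum_{i=1}^rt_i\frac{C_i}{D_i}.
\]
Written with denominator $D_1\cdots D_r$, this map has resultant equal to a non-zero constant times $\prod t_i^{\#Z_i}$. It sends $Z_0$ to~$0$ and the other $Z_i$ to~$\infty$, so it models a fixed preperiodic portrait on $X=\bigcup Z_i$. For large~$S$, the triple $(f_t,X,X)$ is good for all $t$ in the Zariski dense set~$(R_S^*)^r$.

A conjugacy from $f_t$ to a given map~$g$ carries $X$ into the finite set $\{P:g(g(P))=g(P)\}$. Since $\#X\ge3$, there are finitely many possibilities for it. So $\GG_m^r\to\Moduli_d^1$ has finite fibers, and its image has dimension~$r$.
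\end{proof}

\section{Possible Generalizations}

Theorem~\ref{thm:criterion} applies to all portraits with at least three vertices, but our numerical classification does not. Two examples show what a general one would have to take into account.

\begin{example}
Some restriction on cycles is needed in Theorem~\ref{thm:type}(c). Let $k\ge2$, and let $\Phi$ be a permutation with $\varphi$ fixed points, where $k+2<\varphi\le s$. The type $(1,\ldots,1)$ is flexible. If there were a family, the maps $g_j$ of Lemma~\ref{lem:split} would be non-constant. They would also differ from the identity, since $\#W_j>s\ge\varphi$. Together they would have at most $k+2$ fixed points. So this portrait is $(\bullet,d)$-Shafarevich.
\end{example}

\begin{example}
Weights allow new families. For $t\ne0$, the map
\[
 f_t(z)=z^2\,\frac{(z-1)(z-3)+t(2z-3)}{(z-1)(z-3)+tz(z-2)}
\]
has degree~$4$ and is ramified at $0,1,3,\infty$, with values $0,1,9,\infty$. This is a $\bullet$-family for a portrait of weight $2d$ with four fibers. Hence Theorem~\ref{thm:star}(a) is false with $\bullet$ in place of~$\star$.
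\end{example}

\begin{question}
If a portrait has an $x$-family, must it have one of degree~$1$?
\end{question}

Our constructions give a positive answer for $x=\bullet$ and the portraits of Theorem~\ref{thm:type}(c).

\end{document}
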